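# Galois symmetries of Dehn fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a finite-index normal subgroup of the mapping class group of a surface of complexity at least $3$, and kill the reducible elements of $N$. We show that the absolute Galois group of $\mathbb Q$ acts faithfully, by outer automorphisms, on the resulting tower of finitely presented *discrete* groups. The same happens as soon as subsurfaces of complexity $2$ have been filled.

For braid groups modulo their centres, deep fillings are infinite, and the symmetry group of the tower is exactly the Grothendieck–Teichmüller group. We also find arbitrarily many non-isomorphic finite-index subgroups of a mapping class group that have the same fillings. These results come from a general theorem on actions on simply connected complexes, which identifies the symmetries of the fillings with those of the profinite completion.

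## Introduction

To Dehn fill a relatively hyperbolic group is to kill deep normal subgroups of its peripheral subgroups [Osi07, GM08]. The quotients keep so much of the original geometry that they often determine the group [DG18]. Dahmani, Hagen and Sisto [DHS21] carried this operation over to mapping class groups, by killing the subgroup $DT_K$ generated by $K^{th}$ powers of Dehn twists. They proposed to repeat it on larger and larger subsurfaces until a hyperbolic group is left. This was done in [BHMS24] under a residual finiteness hypothesis on hyperbolic groups, but not all hyperbolic groups are residually finite [Ope26].

The first filling is as rigid as the mapping class group itself. For a sphere with five punctures, or at least seven, and for suitable $K$, the extended mapping class group modulo $DT_K$ has no outer automorphisms [MS22, MS26]. We show that two steps later this rigidity is lost, for an arithmetic reason.

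Let $\Sigma_{g,p}$ have genus $g$, $p$ punctures and complexity $\xi=3g-3+p$. Its group of orientation-preserving mapping classes, which may permute the punctures, is $MCG(\Sigma_{g,p})$. A multicurve has *corank* $k$ if it has $\xi-k$ components. For $N\le MCG(\Sigma_{g,p})$ of finite index and $0\le k<\xi$, set
$$R_k(N)=\big\langle\, \mathrm{Stab}_N(\mu)\ :\ \mu \text{ has corank at most } k\,\big\rangle .$$
For deep $N$, the group $R_0(N)$ is generated by multitwists. At the other extreme, $R_{\xi-1}(N)$ is generated by all reducible elements of $N$. If $N\lhd H\le MCG(\Sigma_{g,p})$, we call $H/R_k(N)$ a *$k$-filling* of $H$. It is finitely presented, since multicurve stabilisers are finitely generated and fall into finitely many conjugacy classes.

Given a finitely generated group $G$, we write $N_j$ for the intersection of its subgroups of index at most $j$. We write $\mathrm{Gal}_{\mathbb Q}$ for the absolute Galois group and $\chi$ for the cyclotomic character.

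**Theorem 1.** *Let $G=MCG(\Sigma_{g,p})$ and let $2\le k<\xi$. There are homomorphisms*
$$\rho_j:\mathrm{Gal}_{\mathbb Q}\to \mathrm{Out}\big(G/R_k(N_j)\big),\qquad j\ge1,$$
*compatible with the quotient maps, whose kernels are open and have trivial intersection. The class $\rho_j(\sigma)$ takes every Dehn twist to a conjugate of its $\chi(\sigma)^{th}$ power.*

In particular, for every Galois number field $L$ and all large $j$, the group $\mathrm{Gal}(L/\mathbb Q)$ is a quotient of a finite subgroup of $\mathrm{Out}(G/R_k(N_j))$.

It follows that certain homomorphisms to arbitrary groups have Galois conjugates. This applies to the quotients at which the iteration of [DHS21, BHMS24] aims.

**Corollary 2.** *Let $\xi\ge3$, let $Q$ be any group, and let $\phi:MCG(\Sigma_{g,p})\to Q$ be an epimorphism under which the stabilisers of multicurves of corank $2$ have finite image. For every $\sigma\in\mathrm{Gal}_{\mathbb Q}$ there is an epimorphism $\phi^\sigma:MCG(\Sigma_{g,p})\to Q$ such that $\phi^\sigma(T)$ is conjugate to $\phi(T)^{\chi(\sigma)}$ for every Dehn twist $T$.*

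### Sharper results in genus zero

In genus zero we can find all the symmetries. Let $X_k$ be the order complex of the set of multicurves of corank at most $k$. Thus $X_{\xi-1}$ is the barycentric subdivision of the curve complex.

A *symmetry* of an action of a group $\Gamma$ on a complex $Y$ is a pair $(\alpha,a)\in\mathrm{Aut}(\Gamma)\times\mathrm{Aut}(Y)$ with $a(\gamma y)=\alpha(\gamma)a(y)$. We write $\mathrm{Out}(\Gamma,Y)$ for the group of symmetries modulo the *inner* ones, which are those given by elements of $\Gamma$.

Let $\mathcal B_n$ be the braid group on $n$ strands modulo its centre. This is the stabiliser of a puncture in $MCG(\Sigma_{0,n+1})$.

**Theorem 3.** *Let $G=\mathcal B_n$ and $2\le k\le n-3$. The groups $G/R_k(N_j)$ are infinite for all large $j$, and*
$$\varprojlim_j\ \mathrm{Out}\big(G/R_k(N_j),\,X_k/R_k(N_j)\big)\ \cong\ \widehat{GT},$$
*the profinite Grothendieck–Teichmüller group.*

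Next, the recognition theorem of Dahmani and Guirardel [DG18] has no analogue for these fillings.

**Theorem 4.** *Let $p\ge6$ and $m\geq 2$. There are pairwise non-isomorphic torsion-free subgroups $H_1,\dots,H_m$ of finite index in $MCG(\Sigma_{0,p})$ with the following property. For each $i$ there is an inclusion-preserving bijection $N\mapsto N'$ between the finite-index normal subgroups of $H_1$ and those of $H_i$ such that*
$$H_1/R_k(N)\cong H_i/R_k(N')\qquad\text{for all } 2\le k<\xi .$$
*These fillings are infinite for all $N$ inside a fixed finite-index subgroup.*

### The general statement and earlier work

The Galois action on the *profinite* mapping class group is classical. So is the role of complexity $2$, which is Grothendieck's two-level principle; see [Dri90, HLS00]. Profinite curve complexes and their symmetries are studied by Boggi and Lochak [Bog14, BL23].

Our contribution is to pass from profinite to discrete groups. If a group acts on a simply connected complex, then a filling of the action can be rebuilt from a finite quotient by taking a universal cover. Hence every profinite symmetry lifts to the filling (Theorem 2.1). The topological input goes back to Armstrong [Arm65].

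The identification with $\widehat{GT}$ relies on a theorem of Minamide and Nakamura [MN22]. Infiniteness is proved by Golod's method [Gol64]. Using conjugate varieties to obtain non-isomorphic groups, as in Theorem 4, is an idea of Serre [Ser64].

### What is not proved here

The main question raised in [DHS21, BHMS24] is whether every mapping class group has an infinite hyperbolic quotient; see [ALF26] for a recent variant. This paper does not answer it. We do not know whether any of the infinite fillings above is hyperbolic. Moreover, although Theorem 1 holds in every genus, we prove that the fillings are infinite only in genus zero.

### Outline of the paper

Section 1 describes fillings of group actions as universal covers. Section 2 contains the general theorem. In Section 3 we check that it applies to the complexes $X_k$ and recall the Galois action. Section 4 produces infinite fillings and can be read independently. The results stated above are proved in Section 5.

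## 1. Fillings of group actions

### 1.1. Setting

A *complex* is a semi-simplicial set, and maps of complexes commute with the face maps. So the quotient of a complex by a group action is a complex, and an automorphism that fixes a simplex fixes its vertices.

**Standing assumptions 1.1.** In Sections 1 and 2, $G$ is a finitely generated group acting on a simply connected complex $X$ with finitely many orbits of simplices. For $N\le G$ of finite index, $R(N)$ is the subgroup generated by the stabilisers in $N$ of the vertices of $X$.

Any element that normalises $N$ also normalises $R(N)$.

### 1.2. Fillings as universal covers

The following is a form of the main result of [Arm65].

**Lemma 1.2.** *The map $X/R(N)\to X/N$ is a universal cover, with deck group $N/R(N)$.*

*Proof.* Write $R=R(N)$. Suppose that $n\in N$ fixes the image in $X/R$ of a vertex $v$. Then $rn\in\mathrm{Stab}_N(v)\subseteq R$ for some $r\in R$, so $n\in R$. Hence $N/R$ acts freely on $X/R$.

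Fix a vertex $x$ of $X$. Send $r\in R$ to the class of the projection of an edge path from $x$ to $rx$. Since $X$ is simply connected, this is a well-defined homomorphism $R\to\pi_1(X/R)$. It is onto, because edge paths lift.

Suppose that $r$ fixes a vertex $v$. Choose a path $\gamma$ from $x$ to $v$, and join $x$ to $rx$ by $\gamma$ followed by the reverse of $r\gamma$. The projection of this path is null-homotopic. Such elements generate $R$, so $\pi_1(X/R)$ is trivial. $\square$

**Lemma 1.3.** *Let $N\lhd H\le G$, with $N$ of finite index in $G$. The action on $X/R(N)$ identifies $H/R(N)$ with the group of pairs $(q,u)$, where $q\in H/N$ and $u$ is an automorphism of $X/R(N)$ covering the action of $q$ on $X/N$. Moreover, vertex stabilisers in $H/R(N)$ inject into $H/N$.*

*Proof.* Both groups are extensions of $H/N$ by the deck group $N/R(N)$. The natural map between them is the identity on the kernel and on the quotient, so it is an isomorphism. The last assertion holds because $N/R(N)$ acts freely. $\square$

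## 2. Profinite symmetries

Let $\widehat G$ be the profinite completion of $G$. A bar denotes closure in $\widehat G$. Let $\widehat X=\varprojlim X/N_j$. An orbit $G/S$ of simplices of $X$ gives the orbit $\widehat G/\overline S$ of simplices of $\widehat X$. For every $N$ of finite index we have $\widehat X/\overline N=X/N$.

Symmetries of $(\widehat G,\widehat X)$ are required to be continuous. Given such a symmetry $s=(\alpha,a)$ and a finite-index subgroup $N$, let $N^s$ be the finite-index subgroup of $G$ with closure $\alpha(\overline N)$. If $N\lhd H$, then $s$ induces an isomorphism of finite actions
$$s_N:(H/N,\ X/N)\longrightarrow (H^s/N^s,\ X/N^s).$$
Note that $N_j^s=N_j$. We abbreviate $\Gamma_j=G/R(N_j)$ and $Y_j=X/R(N_j)$.

**Theorem 2.1.** *Under Standing assumptions 1.1, the following hold.*

1. *The isomorphism $s_N$ is covered by an isomorphism of actions*
$$\big(H/R(N),\ X/R(N)\big)\longrightarrow\big(H^s/R(N^s),\ X/R(N^s)\big).$$
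*It is unique up to an inner symmetry given by an element of $N^s$.*
2. *Every symmetry of $(\Gamma_{j+1},Y_{j+1})$ descends to a symmetry of $(\Gamma_j,Y_j)$.*
3. *The construction in (1) gives an isomorphism*
$$\mathrm{Out}(\widehat G,\widehat X)\cong\varprojlim_j \mathrm{Out}(\Gamma_j,Y_j).$$

*Proof.* (1) Write $s_N=(\beta,b)$. By Lemma 1.2, $b$ lifts to an isomorphism $\tilde b$ of the universal covers. In the notation of Lemma 1.3, define
$$\tilde\beta(q,u)=\big(\beta(q),\ \tilde b\,u\,\tilde b^{-1}\big).$$
This is an isomorphism of groups, and $\tilde b$ is equivariant with respect to it.

Any other isomorphism covering $s_N$ is given by the same formula, for another lift of $b$. Two lifts differ by a deck transformation, which proves uniqueness. Observe that we used only that $s_N$ is an isomorphism of finite actions.

(2) For $i\ge j$, the group $N_j/R(N_i)$ is the intersection of the subgroups of index at most $j$ in $\Gamma_i$, so it is characteristic. Its vertex stabilisers in $Y_i$ are the images of the vertex stabilisers of $N_j$ in $X$. They therefore generate $R(N_j)/R(N_i)$. Hence every symmetry of $(\Gamma_i,Y_i)$ preserves this last subgroup, and descends.

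(3) Since $N_j/R(N_j)$ is characteristic, there is a homomorphism
$$\mathrm{Out}(\Gamma_j,Y_j)\to\mathrm{Out}(G/N_j,\ X/N_j).$$
It is onto by the existence argument in (1), and injective by the uniqueness argument. These isomorphisms commute with the maps from (2).

The symmetry group of $(\widehat G,\widehat X)$ is the inverse limit of the symmetry groups of the finite actions $(G/N_j,X/N_j)$. Inverse limits of finite groups are exact, so the same holds modulo inner symmetries. $\square$

## 3. Complexes of multicurves

In this section $G=MCG(\Sigma_{g,p})$ and $\xi\geq 3$. A simplex of $X_k$ is a chain $\mu_0\subsetneq\dots\subsetneq\mu_i$ of multicurves of corank at most $k$. There are finitely many $G$-orbits of simplices. For this action, the subgroup $R(N)$ of Section 1 is $R_k(N)$.

### 3.1. Simple connectivity

Here curve complexes are always defined by disjointness. Thus the curve complex is empty for a pair of pants, and discrete in complexity $1$. By Harer [Har86], it is connected in complexity at least $2$ and simply connected in complexity at least $3$.

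**Lemma 3.1.** *The complex $X_k$ is simply connected for $2\le k<\xi$.*

*Proof.* For $k=\xi-1$ this is Harer's theorem. We argue by descending induction.

The complex $X_{k+1}$ is obtained from $X_k$ by adding one cone for each multicurve $\mu$ of corank $k+1$. The base of the cone is spanned by the multicurves properly containing $\mu$. It is a subdivision of the join of the curve complexes of the components of $\Sigma_{g,p}-\mu$.

The complexities of these components add up to $k+1\ge3$. So the join has a simply connected factor, or a connected factor and another non-empty factor, or three non-empty factors. In each case it is simply connected. Attaching the cones therefore changes neither $\pi_0$ nor $\pi_1$. $\square$

### 3.2. The Galois action on the completion

Let $\mathcal M$ be the moduli stack over $\mathbb Q$ of smooth curves of genus $g$ with $p$ unordered marked points. Its étale fundamental group $\Pi$ fits into an exact sequence [Oda97]
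$$1\to\widehat G\to\Pi\to\mathrm{Gal}_{\mathbb Q}\to1 .$$
The next statement is standard; compare [Bog14, BL23]. We recall why it holds.

**Proposition 3.2.** *The action of $\widehat G$ on $\widehat X_k$ extends to a continuous action of $\Pi$. Moreover, let $c$ be a curve in a pants decomposition $\mu$. Then every $\sigma\in\mathrm{Gal}_{\mathbb Q}$ has a lift $s\in\Pi$ that fixes $\mu$ and satisfies $sT_cs^{-1}=T_c^{\chi(\sigma)}$.*

*Proof.* Take $j$ so large that $N_j$ acts trivially on $H_1(\Sigma_{g,p};\mathbb Z/3)$. Then an element of $N_j$ preserving a multicurve preserves each of its components [Iva92].

Let $M_j$ be the cover of $\mathcal M_{\overline{\mathbb Q}}$ given by $N_j$. Since $\overline{N_j}$ is normal in $\Pi$, the group $\Pi$ acts semilinearly on $M_j$, over $\mathcal M$. The action extends to the normalisation $\overline M_j$ of the Deligne–Mumford compactification in $M_j$, and to the family of stable curves over it.

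The space underlying $\overline M_j(\mathbb C)$ is the augmented Teichmüller space modulo $N_j$ [HV10]. Call a connected component of the locus of curves with a given number of nodes a *stratum*. Then strata correspond to $N_j$-orbits of multicurves. By the choice of $j$, the nodes have trivial monodromy over each stratum.

Hence a simplex of $X_k/N_j$ is the same as a stratum together with a strictly increasing chain of sets of nodes, where each set has at least $\xi-k$ elements and the last contains all the nodes. These data are algebraic, so $\Pi$ permutes them continuously. It does so compatibly with face maps, with the action of $\widehat G$, and with change of $j$. Passing to the limit gives the action on $\widehat X_k$.

The action preserves the dual graph of a stable curve with a distinguished node. So, after multiplying a lift of $\sigma$ by an element of $\widehat G$, we may assume that it fixes $\mu$ and the node corresponding to $c$. The twist $T_c$ generates the inertia group of the corresponding branch of the boundary. The formula is then the usual cyclotomic action on inertia. $\square$

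## 4. Infinite fillings

In this section $P$ is the pure mapping class group of $\Sigma_{0,p}$, with $p\ge5$, and $r=p-2$.

### 4.1. Growth of stabilisers

For a finitely generated group $S$, let $J_S$ be the augmentation ideal of $\mathbb F_2[S]$, and put
$$h_S(t)=\sum_{i\ge0}\dim\big(J_S^i/J_S^{i+1}\big)\,t^i .$$
This series is multiplicative under direct products, and its coefficients do not increase under quotients. For the pure braid group on $a$ strands it equals $\prod_{i=1}^{a-1}(1-it)^{-1}$ [Koh85, FR85].

A curve cuts $\Sigma_{0,p}$ into two discs, each with at most $r$ punctures. Its stabiliser in $P$ is a quotient of the product of the two pure braid groups. We obtain:

**Lemma 4.1.** *If $S\le P$ is a curve stabiliser, then $h_S(t)$ converges for $0<t<1/(r-1)$.* $\square$

The kernel $F$ of the map forgetting the last puncture is free of rank $r$, so it grows strictly faster. The group $P$ acts trivially on $H_1(F)$. Also $P=FS_0$, where $S_0$ is the stabiliser of a curve surrounding the last puncture and one other.

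### 4.2. A Golod–Shafarevich quotient

Let $A=\mathbb F_2\langle\langle x_1,\dots,x_r\rangle\rangle$ be the completed group algebra of $F$, with maximal ideal $\mathfrak m$. We use the Golod–Shafarevich theorem in the following form; see [Ers12, §2].

*Let $I$ be the closed ideal generated by elements $y_\nu\in\mathfrak m^{d_\nu}$, and suppose that $1-rt+\sum_\nu t^{d_\nu}<0$ for some $t\in(0,1)$. Then $\dim A/(I+\mathfrak m^i)$ is not bounded by a polynomial in $i$.*

**Proposition 4.2.** *There is a finite-index subgroup $P_0\le P$ such that $R_k(N)$ has infinite index in $N$, for every finite-index $N\le P_0$ and every $k<\xi$.*

*Proof.* Let $S_0,\dots,S_e$ represent the conjugacy classes of curve stabilisers in $P$, with $S_0$ as above. For each $u$ and each $i\geq 0$, choose lifts to $J_{S_u}^i$ of a basis of $J_{S_u}^i/J_{S_u}^{i+1}$, and declare them to have degree $i$. Let $E_u$ be the set of these lifts, over all $i$.

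Conjugation on $F$ gives an action of $P$ on $A$, which is trivial on $\mathfrak m/\mathfrak m^2$. Thus $J_{S_u}^i$ maps $\mathfrak m^l$ into $\mathfrak m^{i+l}$. Consequently, for $y\in A$ and $d\ge0$,
$$J_{S_u}^d\cdot y\ \text{ lies in the closed span of }\ \{\,b\cdot y: b\in E_u,\ \deg b\ge d\,\}.\tag{$*$}$$

**The ideal.** Fix $t$ with $1/r<t<1/(r-1)$. Given $d\geq 1$, let $I$ be the closed ideal generated by the elements
$$b\cdot(b'\cdot x_i),\qquad b\in E_0,\quad b'\in E_0\cup\dots\cup E_e,\quad \deg b'\ge d,\quad 1\le i\le r.$$
Such an element lies in $\mathfrak m^{1+\deg b+\deg b'}$. The sum of the corresponding powers of $t$ is at most
$$r\,t\,h_{S_0}(t)\sum_{u=0}^e\ \sum_{i\ge d}\dim\big(J_{S_u}^i/J_{S_u}^{i+1}\big)t^i .$$
By Lemma 4.1 this tends to $0$ as $d\to\infty$. Since $1-rt<0$, we can fix $d$ so that the Golod–Shafarevich theorem applies to $I$.

The ideal $I$ is invariant under $S_0$, by $(*)$ in degree $0$. It is invariant under $F$, which acts by inner automorphisms. So we get a homomorphism $\psi:P\to\mathrm{Aut}(A/I)$. Its image is residually finite, because $A/I$ is the inverse limit of the finite rings $A/(I+\mathfrak m^i)$.

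**Stabilisers have finite image.** The elements $s\in S_u$ with $s-1\in J_{S_u}^d$ form a subgroup of finite index. By $(*)$ they fix each $x_i$ modulo $I$. Hence $\psi(S_u)$ is finite.

**The image is infinite.** Suppose that $\psi(F)$ is finite. Then the image of $F$ in the unit group of $A/I$ has a central subgroup of finite index $D$. Let $z_1,\dots,z_l$ generate this subgroup. The algebra $A/(I+\mathfrak m^i)$ is spanned by products of $D$ coset representatives with monomials of degree less than $i$ in $z_1-1,\dots,z_l-1$. Its dimension is therefore at most $Di^l$, a contradiction.

**Conclusion.** Choose a finite quotient of $\psi(P)$ into which all the $\psi(S_u)$ inject, and let $P_0$ be the kernel of the map from $P$ to this quotient. An element of $P$ preserving a multicurve preserves each component, since distinct components partition the punctures differently. So all reducible elements of $P_0$ lie in $\ker\psi$. Thus $R_k(N)\le\ker\psi$ for $N\le P_0$, and $\ker\psi$ has infinite index. $\square$

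## 5. Applications to mapping class groups

By Lemma 3.1, Standing assumptions 1.1 hold for the action on $X_k$ of any finite-index subgroup of $MCG(\Sigma_{g,p})$, provided that $2\le k<\xi$.

### 5.1. The Galois action on the fillings

We need the following theorem of Iijima [Iij15]: for $\xi\ge1$, the outer action of $\mathrm{Gal}_{\mathbb Q}$ on the profinite completion of the pure mapping class group is faithful.

The same then holds for $G=MCG(\Sigma_{g,p})$. Indeed, suppose that a lift $s\in\Pi$ of $\sigma$ centralises $\widehat G$. The element $s^{p!}$ lies in the fundamental group of the moduli stack with ordered marked points, so $\sigma^{p!}=1$. The kernel of $\mathrm{Gal}_{\mathbb Q}\to\mathrm{Out}(\widehat G)$ is thus a normal torsion subgroup. It is trivial by the Artin–Schreier theorem.

*Proof of Theorem 1.* Proposition 3.2 gives a continuous homomorphism $\mathrm{Gal}_{\mathbb Q}\to\mathrm{Out}(\widehat G,\widehat X_k)$. Theorem 2.1 turns it into compatible homomorphisms to the finite groups $\mathrm{Out}(\Gamma_j,Y_j)$, with open kernels. We obtain $\rho_j$ by forgetting the action on $Y_j$.

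Suppose that $\sigma$ lies in every $\ker\rho_j$. Then it acts by an inner automorphism on every $G/N_j$. By compactness it acts by an inner automorphism on $\widehat G$, so $\sigma=1$.

Finally, let $c$ be a curve. Extend it to a pants decomposition $\mu$, and take $s$ as in Proposition 3.2. In Theorem 2.1(1), choose the lift $(\alpha,a)$ so that $a$ fixes the image of $\mu$ in $Y_j$. The twist $T_c$ has finite order in $\Gamma_j$, so $T_c^{\chi(\sigma)}$ is defined there. The elements $\alpha(T_c)$ and $T_c^{\chi(\sigma)}$ both fix the image of $\mu$, and they agree in $G/N_j$. By Lemma 1.3 they are equal. $\square$

For Corollary 2 we use the following known fact. *If all components of $\Sigma_{g,p}-\mu$ have genus at most $1$, then every finite-index subgroup of $\mathrm{Stab}_G(\mu)$ contains $\mathrm{Stab}_{N_j}(\mu)$ for some $j$.*

This combines two results. By Boggi [Bog14], the closure of $\mathrm{Stab}_G(\mu)$ in the congruence completion of $G$ is virtually an extension, by the twist group $\widehat{\mathbb Z}^{\mu}$, of the product of the congruence completions attached to the components. By Asada [Asa01], congruence completions are full profinite completions in genus at most $1$.

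*Proof of Corollary 2.* If $\mu$ has corank at most $2$, then its complementary components have genus at most $1$. Its stabiliser is virtually contained in that of a multicurve of corank $2$, so it has finite image under $\phi$.

There are finitely many orbits of such $\mu$. By the fact above, $R_2(N_j)\le\ker\phi$ for some $j$, so $\phi$ factors through $G/R_2(N_j)$. Insert a representative of $\rho_j(\sigma)$ into this factorisation, and call the result $\phi^\sigma$. $\square$

### 5.2. The Grothendieck–Teichmüller group

Now let $G=\mathcal B_n$ with $n\ge5$, and let $P\le G$ be the pure subgroup. Minamide and Nakamura [MN22] proved that Drinfeld's action on profinite braid groups gives an isomorphism $\widehat{GT}\to\mathrm{Out}(\widehat G)$. We compare $\mathrm{Out}(\widehat G)$ with $\mathrm{Out}(\widehat G,\widehat X_k)$.

**Lemma 5.1.** *The map $\mathrm{Out}(\widehat G,\widehat X_k)\to\mathrm{Out}(\widehat G)$ is onto.*

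*Proof.* Let $PaB(n)$ be the groupoid of braids between fully parenthesised orderings of $\{1,\dots,n\}$. These groupoids form an operad. The group $\widehat{GT}$ acts on its profinite completion by operad automorphisms that fix all objects [Dri90, Hor17]. Drinfeld's action is the induced action on the automorphism group of a base object $b_0$, after forgetting labels.

The *type* $\tau$ of a multicurve in the punctured disc is the family of sets of punctures that its components surround. Let $PaB_\tau\subseteq PaB(n)$ be the image of the operadic composition prescribed by $\tau$. Its objects are those in which every member of $\tau$ is bracketed. Its morphisms are the braids that respect the multicurves drawn around these brackets. It is connected.

Hence multicurves of type $\tau$ correspond to morphisms from objects of $PaB_\tau$ to $b_0$, modulo precomposition with morphisms of $PaB_\tau$. A simplex of $X_k$ is determined by its last vertex and the types of its other vertices. Its face maps are induced by the inclusions $PaB_\tau\subseteq PaB_{\tau'}$ for $\tau'\subseteq\tau$.

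Completing $PaB(n)$ and taking the closures of the $PaB_\tau$ gives the same description of $\widehat X_k$. Operad automorphisms preserve these closures and commute with relabelling. So $\widehat{GT}$ acts on $\widehat X_k$, compatibly with its action on $\widehat G$. The lemma follows from [MN22]. $\square$

For a pants decomposition $\mu$, the stabiliser $Z_\mu=\mathrm{Stab}_P(\mu)$ is generated by the twists about its curves. Each $c\in\mu$ lies in a four-holed sphere cut out by $\mu-\{c\}$. Choose one puncture behind each of the four holes, and forget the others. This gives a homomorphism
$$f_c:P\to F_2 .$$
It sends $T_c$ to a basis element and kills the twists about the other curves of $\mu$.

**Lemma 5.2.** *The group $\overline{Z_\mu}$ is its own normaliser in $\widehat P$.*

*Proof.* The maps $f_c$ show that $\overline{Z_\mu}$ injects into the abelianisation of $\widehat P$. So its normaliser is its centraliser. We show that the centraliser is $\overline{Z_\mu}$ by induction on the number of punctures, starting from the trivial case of three.

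Choose $c\in\mu$ surrounding exactly two punctures, and forget one of them. This gives a split exact sequence
$$1\to\widehat F\to\widehat P\to\widehat{P'}\to1,$$
in which $T_c$ is a basis element of the free group $F$. The group $Z_\mu$ maps onto the twist group of a pants decomposition.

By induction, a centralising element lies in $\widehat F$ after multiplication by an element of $\overline{Z_\mu}$. The centraliser of a basis element in a free profinite group is the closed subgroup it generates [RZ10, Theorem 9.1.12]. This completes the induction. $\square$

**Lemma 5.3.** *The map $\mathrm{Out}(\widehat G,\widehat X_k)\to\mathrm{Out}(\widehat G)$ is injective.*

*Proof.* Let $a$ be an automorphism of $\widehat X_k$ that commutes with $\widehat G$. We must show that $a$ is the identity.

**Pants decompositions.** The translates of pants decompositions are exactly the vertices that are not the initial vertex of any edge. So, for a pants decomposition $\mu$, we have $a(\mu)=z\mu'$ with $z\in\widehat P$ and $\mu'$ a pants decomposition. Comparing stabilisers gives $\overline{Z_\mu}=z\overline{Z_{\mu'}}z^{-1}$.

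Forget all but four punctures. The image of $Z_\mu$ is then generated by a single twist. The class of this twist in $H_1(F_2;\mathbb Z/2)$ records how $\mu$ splits the four punctures into pairs. Hence $\mu$ and $\mu'$ split every four punctures in the same way.

A trivalent tree with labelled leaves is determined by these splittings. So $\mu$ and $\mu'$ are in the same $P$-orbit, and we may take $\mu'=\mu$. Lemma 5.2 now gives $z\in\overline{Z_\mu}$, and $a(\mu)=\mu$.

**Other simplices.** The simplices of $\widehat X_k$ with last vertex $\mu$ are the images of the chains ending at $\mu$, because $\overline{Z_\mu}$ fixes all such chains. So $a$ permutes these chains, and it preserves the stabilisers of their vertices.

A multicurve $\nu\subseteq\mu$ is determined by its stabiliser in $\widehat P$. Indeed, the image of this stabiliser under $f_c$ is procyclic if $c\in\nu$, and is all of $\widehat{F_2}$ otherwise. So $a$ fixes each chain ending at $\mu$.

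Every simplex of $\widehat X_k$ is a translate of a face of such a chain, for some $\mu$. Hence $a$ is the identity. $\square$

*Proof of Theorem 3.* For large $j$, the group $N_j$ lies in the subgroup $P_0$ of Proposition 4.2, so $\Gamma_j$ is infinite. Theorem 2.1(3), Lemmas 5.1 and 5.3, and [MN22] give
$$\varprojlim_j\mathrm{Out}(\Gamma_j,Y_j)\cong\mathrm{Out}(\widehat G,\widehat X_k)\cong\mathrm{Out}(\widehat G)\cong\widehat{GT}.\qquad\square$$

### 5.3. Groups with the same fillings

*Proof of Theorem 4.* Let $P$ be the pure mapping class group of $\Sigma_{0,p}$. It is torsion-free, and it has index $2\cdot p!$ in the extended mapping class group. Let $\Pi'\le\Pi$ be the étale fundamental group of the moduli space $M_{0,p}$ over $\mathbb Q$. By Proposition 3.2, its elements give symmetries of $(\widehat P,\widehat X_k)$.

Choose an elliptic curve over $\overline{\mathbb Q}$ whose $j$-invariant has degree at least $2m\cdot p!$. By Belyi's theorem [Bel79], it is the compactification of a finite cover of $M_{0,4}=\mathbb P^1-\{0,1,\infty\}$. This cover has at least $2m\cdot p!$ pairwise non-isomorphic Galois conjugates.

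Let $H\le P$ be the preimage of the corresponding subgroup of $F_2$ under a forgetful map. That map is surjective, and it is induced by a morphism $M_{0,p}\to M_{0,4}$ defined over $\mathbb Q$. So the groups $H^s$, for $s\in\Pi'$, fall into at least $2m\cdot p!$ conjugacy classes in $P$.

By Korkmaz [Kor99], isomorphic finite-index subgroups of the extended mapping class group of $\Sigma_{0,p}$ are conjugate in it. Each isomorphism class therefore accounts for at most $2\cdot p!$ conjugacy classes in $P$. Hence we can choose pairwise non-isomorphic groups $H_i=H^{s_i}$, for $1\le i\le m$, with $s_1=1$.

The required bijection is $N\mapsto N^{s_i}$. The corresponding fillings are isomorphic by Theorem 2.1(1). They are infinite for $N\le P_0$ by Proposition 4.2. $\square$
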